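\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Weighted mixed-norm $\alpha$-modulation spaces]{Embedding relations between weighted mixed-norm $\alpha$-modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when one mixed-norm $\alpha$-modulation space is embedded in another, for all exponents in $(0,\infty]$ and with all endpoints. The parameter $\alpha$ may depend on the coordinate direction, so the two frequency coverings need not be nested. The critical smoothness is in general larger than the sum of the one-dimensional ones, and it depends on the order of integration. With power weights in the space variable, we find the critical smoothness and characterize compactness. For ordinary Lebesgue exponents, we characterize continuity and compactness for arbitrary polynomially moderate weights.
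\end{abstract}
\maketitle

\section{INTRODUCTION}

Modulation spaces \cite{Fe} and Besov spaces \cite{Tr} measure a distribution by cutting its spectrum into unit cubes and dyadic shells, respectively. Gr\"obner's $\alpha$-modulation spaces $M^{s,\alpha}_{p,q}$ \cite{Gr} use pieces of diameter $\langle\xi\rangle^\alpha$, $0\le\alpha\le1$, and so join the two scales. The comparison of different values of $\alpha$ began in \cite{Gr} and was continued by Sugimoto and Tomita \cite{ST}, Toft and Wahlberg \cite{TW}, and Han and Wang \cite{HW}. It was completed by Guo, Fan, Wu and Zhao \cite{GFWZ} and, independently, by Voigtlaender \cite{Vo}. Their theorem can be written as follows.

\begin{proposition}[\textbf{\cite{GFWZ}, Theorem 1.2; \cite{Vo}}]\label{old}
Let $0<p,u,q_1,q_2\le\infty$, $s_1,s_2\in\R$ and $\alpha,\beta\in[0,1]$. Then $M^{s_1,\alpha}_{p,q_1}\subset M^{s_2,\beta}_{u,q_2}$ if and only if $p\le u$ and
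\begin{align*}
s_1-s_2\ge{}&n(1-\alpha\vee\beta)(\tfrac1{q_2}-\tfrac1{q_1})_++n(\alpha\wedge\beta)(\tfrac1p-\tfrac1u)\\
&+n(\beta-\alpha)_+\big(\tfrac1u\vee(1-\tfrac1u)-\tfrac1{q_1}\big)_+
+n(\alpha-\beta)_+\big(\tfrac1{q_2}-\tfrac1p\wedge(1-\tfrac1p)\big)_+,
\end{align*}
with strict inequality if $q_1>q_2$.
\end{proposition}

This result, like the general theory of \cite{Vo}, measures the frequency pieces in unweighted $L^p$. Cleanthous and Georgiadis \cite{CG} introduced the mixed-norm spaces $M^{s,\alpha}_{\vec p,q}$ and proved embedding theorems for them; see also \cite{N1}. Weights in the space variable are considered in \cite{N2}. Sharp weighted embeddings are known for two Besov spaces \cite{HT} and for two modulation spaces \cite{PT}. We know of no characterization for $\alpha\ne\beta$ in either the mixed-norm or the spatially weighted setting. The purpose of this paper is to treat both.

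Throughout, we consider
\[
X=M^{s_1,\alpha}_{\vec p,q_1}(w_1),\qquad Y=M^{s_2,\beta}_{\vec u,q_2}(w_2),\qquad \omega=w_2/w_1,
\]
where $\vec p,\vec u\in(0,\infty]^n$, $0<q_1,q_2\le\infty$, $s_1,s_2\in\R$, and $w_1,w_2$ are polynomially moderate weights in $x$. The variable $x_1$ is integrated first. We allow vectors $\alpha,\beta\in[0,1]^n$, so that a frequency piece of $X$ has length $\langle\xi\rangle^{\alpha_j}$ in the $j$-th direction. Precise definitions are in Section 2, and $\subset$ means continuous inclusion. Put
\begin{gather*}
P_i=\frac1{p_i},\quad U_i=\frac1{u_i},\quad \gamma_i=\alpha_i\wedge\beta_i,\quad \theta^0_i=(U_i-P_i)_+,\quad t_0=\sum_i\theta_i^0,\\
\frac1r=\Big(\frac1{q_2}-\frac1{q_1}\Big)_+,\quad d=\sum_i(1-\alpha_i\vee\beta_i),\quad s=s_1-s_2-\frac dr .
\end{gather*}
Call $\theta\in\R^n$ \emph{admissible} if $\theta_i\ge\theta_i^0$ for all $i$, and write $|\theta|=\sum_i\theta_i$. For such $\theta$ let
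\begin{align*}
a_j(\theta)&=\max\Big\{\tfrac12,\ 1-U_j,\ \max_i(U_i-\theta_i),\ \max_{i<j}(1-P_i-\theta_i)\Big\},\\
b_j(\theta)&=\min\Big\{\tfrac12,\ 1-P_j,\ \min_i(P_i+\theta_i),\ \min_{i<j}(1-U_i+\theta_i)\Big\},\\
\Psi(\theta)&=\sum_j(\beta_j-\alpha_j)_+\big(a_j(\theta)-\tfrac1{q_1}\big)_+
+\sum_j(\alpha_j-\beta_j)_+\big(\tfrac1{q_2}-b_j(\theta)\big)_+,\\
\Phi(\theta)&=\gamma\cdot(P-U+\theta)+\Psi(\theta).
\end{align*}
The critical index is
\[
R(t)=\min\{\Phi(\theta):\ \theta\text{ admissible},\ |\theta|\le t\},\qquad t\ge t_0.
\]
As the value of a parametric linear program, $R$ is convex, nonincreasing and piecewise affine. The finitely many $t>t_0$ at which it is not differentiable are called \emph{corners}. Consider the condition
\begin{equation}\label{cond}
s>R(t),\qquad\text{or}\qquad s=R(t)\ \text{ and }\ q_1\le q_2.
\end{equation}

\begin{theorem}[\textbf{Sharp embedding with mixed norms}]\label{main}
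Let $\omega\sim\langle x\rangle^{-t}$, $t\in\R$.
\begin{enumerate}
\item If $t=0$, in particular if there are no weights, then $X\subset Y$ if and only if $p_i\le u_i$ for all $i$ and \eqref{cond} holds, where $R(0)=\Phi(0)$.
\item If $t\ne0$ is not a corner, then $X\subset Y$ if and only if $t>t_0$ and \eqref{cond} holds. At a corner, \eqref{cond} is necessary and $s>R(t)$ is sufficient.
\item For every $t$, the space $X$ is compactly embedded in $Y$ if and only if $t>t_0$ and $s>R(t)$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $\vec p,\vec u,\alpha,\beta$ are constant vectors, part (1) is Proposition \ref{old}. In general it cannot be obtained by applying that proposition in each variable. For example, let $n=2$, $\alpha=(0,0)$, $\beta=(1,1)$, $q_1=q_2=2$ and $\vec p=\vec u$. Then $R(0)=1$ for $\vec p=(1,2)$ and for $\vec p=(\infty,2)$, while $R(0)=1/2$ for $\vec p=(2,\infty)$. In all three cases the one-dimensional indices add up to $1/2$.
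\end{remark}

For ordinary Lebesgue exponents we can treat all weights, with no exceptional case. Let $p_i=p$ and $u_i=u$ for all $i$, and identify a number $\vt$ with $(\vt,\dots,\vt)$. Put $\vt_0=(1/u-1/p)_+$ and
\[
(\vt_1,\kappa)=\begin{cases}
\big(\frac1u-\frac1{2\wedge q_1},\ \sum_j(\beta_j-\alpha_j)_+\big)&\text{if }p\vee u<2\wedge q_1\quad\text{(Case I)},\\[2pt]
\big(\frac1{2\vee q_2}-\frac1p,\ \sum_j(\alpha_j-\beta_j)_+\big)&\text{if }p\wedge u>2\vee q_2\quad\text{(Case II)},\\[2pt]
(\vt_0,\ 0)&\text{otherwise}\quad\text{(Case III)}.
\end{cases}
\]
With $\omega^*$ the decreasing rearrangement of $\omega$ and $T_\nu=2^{\nu(\kappa-|\gamma|)}$, set
\[
W_\nu=2^{\nu\Phi(\vt_0)}\Big(T_\nu^{\vt_0-\vt_1}\|\omega^*\|_{L^{1/\vt_1}(0,T_\nu)}+\|\omega^*\|_{L^{1/\vt_0}(T_\nu,\infty)}\Big),\qquad \nu\ge0.
\]

\begin{theorem}[\textbf{Sharp embedding with general weights}]\label{general}
Let $\vec p,\vec u$ be constant vectors. Then $X\subset Y$ if and only if $\{2^{-\nu s}W_\nu\}\in\ell^r$. The embedding is compact if and only if, in addition, $2^{-\nu s}W_\nu\to0$ and $\omega(x)\to0$ as $|x|\to\infty$.
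\end{theorem}

\begin{corollary}\label{cor}
Let $\vec p,\vec u$ be constant vectors and $\omega\sim\langle x\rangle^{-t}$ with $t>n\vt_0$. Then
\[
R(t)=\Phi(\vt_0)-(\kappa-|\gamma|)_+\big((t/n)\wedge\vt_1-\vt_0\big).
\]
The embedding holds if and only if \eqref{cond} does, except when $\kappa>|\gamma|$ and $t=n\vt_1$. In that case it holds if and only if $s>R(t)$.
\end{corollary}

One case of Theorem \ref{main} is thus left undecided: $\vec p$ or $\vec u$ is not constant, $t$ is a corner, $s=R(t)$ and $q_1\le q_2$. Corollary \ref{cor} suggests that the embedding always fails there. Proposition \ref{example} shows that this is false.

We outline the proof. As in \cite{GFWZ}, the problem reduces to the norm of the identity on one frequency cell. To bound this norm from below, we tensor five kinds of functions on finite cyclic groups, with sizes chosen by a linear program. To bound it from above, we pass to families of trigonometric polynomials by a Gabor expansion and treat one variable at a time. The two bounds agree by linear programming duality.

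Section 2 contains definitions and basic tools, and Section 3 the reduction to local operators. Their norms are estimated in Section 4. In Section 5 we finish the proofs and discuss the corners.

\section{PRELIMINARIES}

We write $e(x)=e^{2\pi ix}$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\T=\R/\Z$. The spectrum of $f$ is the support of $\widehat f$. Constants in $\lesssim$ and $\sim$ may depend on the fixed parameters and weights, but not on the level $\nu$ or on $f$. A weight is a measurable $w>0$ with $w(x+y)\le Cw(x)\langle y\rangle^{A}$ for some $C,A$. We put $\|f\|_{\vec p,w}=\|wf\|_{L^{\vec p}}$, where one takes first the $L^{p_1}$ quasi-norm in $x_1$, then the $L^{p_2}$ quasi-norm in $x_2$, and so on \cite{BP}. The spaces $\ell^{\vec p}(\Z^n)$ are defined likewise, and $\ell^{1/\theta}$ has exponents $1/\theta_i$.

Let $\ve$ be the minimum of $1,q_1,q_2$ and all $p_i,u_i$. The $\ve$-th powers of the quasi-norms with these exponents are subadditive. Minkowski's inequality says that moving a variable outward past variables with smaller exponents does not increase a mixed quasi-norm. By H\"older's inequality and its converse, applied one variable at a time,
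\begin{equation}\label{holder}
\sup_{\lambda}\|h\lambda\|_{\ell^{\vec u}}/\|\lambda\|_{\ell^{\vec p}}=\|h\|_{\ell^{1/\theta^0}},
\end{equation}
where finitely supported $\lambda$ suffice.

We also use Nikol'skii's classical inequalities for $0<\rho\le1$. If $h\in\mathscr S$ has spectrum in a fixed cube, then $\|h\|_1\lesssim\|h\|_\rho$ (see \cite{Tr}). If $h$ is a trigonometric polynomial with frequencies among $N$ consecutive integers, then $\|h\|_{L^1(\T)}\lesssim N^{1/\rho-1}\|h\|_{L^\rho(\T)}$.

Let $\Delta_\nu$, $\nu\ge0$, be the usual inhomogeneous Littlewood--Paley operators. Fix $\psi\in C_c^\infty((-1,1)^n)$ with $\sum_{k\in\Z^n}\psi(\cdot-k)=1$, and let $2^{\nu\alpha}$ be the diagonal matrix with entries $2^{\nu\alpha_i}$. The space $X\subset\mathscr S'$ is defined by the finiteness of
\[
\|f\|_X=\big\|2^{\nu s_1}\|\Delta_\nu f\|_{X_\nu}\big\|_{\ell^{q_1}_\nu},\qquad
\|f\|_{X_\nu}=\big\|\,\|\psi(2^{-\nu\alpha}D-k)f\|_{\vec p,w_1}\big\|_{\ell^{q_1}_k}.
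\]
We define $Y$ and $Y_\nu$ in the same way.

A smooth symbol $\sigma$ is \emph{adapted} to a box with side lengths $B_i$ if $|\partial^\mu\sigma|\le C_\mu\prod_iB_i^{-\mu_i}$ for all multi-indices $\mu$. The next lemma is standard.

\begin{lemma}[\textbf{Band-limited functions}]\label{band}
Let $Q$ be a box with side lengths $B_i\ge1$, and let $f\in\mathscr S'$ have spectrum in a fixed dilate of $Q$. If $\sigma$ is adapted to $Q$, then $\|\sigma(D)f\|_{\vec p,w}\lesssim\|f\|_{\vec p,w}$. Moreover,
\[
\prod_iB_i^{-1/p_i}\,\big\|\{(wf)(z_1/B_1,\dots,z_n/B_n)\}_{z\in\Z^n}\big\|_{\ell^{\vec p}}\lesssim\|f\|_{\vec p,w}.
\]
\end{lemma}

\begin{proof}
The weight $w(x_1/B_1,\dots,x_n/B_n)$ is moderate with the same constants as $w$. After a dilation, a modulation and a cutoff, we may therefore assume that $Q$ is a unit cube at the origin and that $\sigma$ is supported in a fixed cube. Nikol'skii's inequality for $y\mapsto\check\sigma(y)f(x-y)$ gives, for every $A$,
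\[
|\sigma(D)f(x)|^\ve\lesssim\int\langle y\rangle^{-A}|f(x-y)|^\ve\,dy.
\]
Multiply by $w(x)^\ve$ and take the $L^{\vec p/\ve}$ norm to get the first claim. For the second, take $\sigma=1$ near the spectrum. The right side then dominates $|f(z)|^\ve$ whenever $x\in z+[0,1)^n$, and we conclude in the same way.
\end{proof}

Let $Q_\lambda$ be boxes with side lengths comparable to $2^{\nu\alpha_i}$, such that each box $2^{\nu\alpha}(k+[-1,1]^n)$ meets boundedly many of them. Suppose that $f_\lambda$ has spectrum in $Q_\lambda$, and that $\sigma_\lambda$ is supported in and uniformly adapted to $Q_\lambda$. Lemma \ref{band} yields
\begin{equation}\label{overlap}
\Big\|\sum_\lambda f_\lambda\Big\|_{X_\nu}\lesssim\big\|\,\|f_\lambda\|_{\vec p,w_1}\big\|_{\ell^{q_1}},\qquad
\big\|\,\|\sigma_\lambda(D)f\|_{\vec p,w_1}\big\|_{\ell^{q_1}}\lesssim\|f\|_{X_\nu}.
\end{equation}
Hence modulations are uniformly bounded on $X_\nu$, and $X_\mu$, $X_\nu$ have equivalent quasi-norms when $|\mu-\nu|\lesssim1$. The same overlap argument shows that $X$ does not depend on the partitions, and that for constant $\alpha$ and $w_1=1$ it is the space of \cite{CG,GFWZ}.

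For a family $F=\{F_m\}_{m\in\Z^n}$ of functions on $\T^n$, define $[F]_{\vec v,\vec p}$ by taking successively the quasi-norms
\[
L^{p_1}_{y_1},\quad\ell^{v_1}_{m_1},\quad L^{p_2}_{y_2},\quad\ell^{v_2}_{m_2},\quad\dots,\quad L^{p_n}_{y_n},\quad\ell^{v_n}_{m_n}.
\]

\begin{lemma}[\textbf{Periodization}]\label{per}
Fix $g\in\mathscr S$ and $L>0$. Then
\[
\Big\|\sum_mF_m\,g(\cdot-Lm)\Big\|_{\vec p,w}\lesssim[w(Lm)F_m]_{\vec p,\vec p}.
\]
Conversely, if $f$ is band-limited and $F_m(y)=\sum_{l\in\Z^n}f(y+l)\overline{g(y+l-Lm)}$, then $[w(Lm)F_m]_{\vec p,\vec p}\lesssim\|f\|_{\vec p,w}$.
\end{lemma}

\begin{proof}
Let $y\in[0,1)^n$, $l\in\Z^n$ and $H_m=w(Lm)F_m$. In the first statement, the weighted sum at $l+y$ is $\lesssim\sum_h\langle h\rangle^{-A}|H_{\lfloor l/L\rfloor+h}(y)|$ for every $A$. In the second, $|H_m(y)|\lesssim\sum_h\langle h\rangle^{-A}|(wf)(y+\lfloor Lm\rfloor+h)|$. The maps $l\mapsto\lfloor l/L\rfloor$ and $m\mapsto\lfloor Lm\rfloor$ act coordinatewise with bounded multiplicity. Both claims follow by $\ve$-subadditivity.
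\end{proof}

\begin{lemma}[\textbf{Factorization}]\label{fact}
Let $\theta=\theta'+\theta''$ with $\theta',\theta''\in[0,\infty)^n$. Every nonnegative $h\in\ell^{1/\theta}$ is a product $h'h''$ of nonnegative sequences with $\|h'\|_{\ell^{1/\theta'}}\|h''\|_{\ell^{1/\theta''}}\le\|h\|_{\ell^{1/\theta}}$.
\end{lemma}

\begin{proof}
Assume $\|h\|_{\ell^{1/\theta}}=1$. Let $h_i$ be the result of taking the first $i$ quasi-norms, so that $h_0=h$ and $h_n=1$. Put $\lambda_i=\theta_i'/\theta_i$, or $\lambda_i=1/2$ if $\theta_i=0$. With the conventions $0/0=0$ and $0^0=1$, take $h'=\prod_i(h_{i-1}/h_i)^{\lambda_i}$ and $h''=\prod_i(h_{i-1}/h_i)^{1-\lambda_i}$. Successive summation shows that both quasi-norms are at most $1$.
\end{proof}

\section{Reduction to local operators}

Put $\delta_i=\alpha_i\vee\beta_i$. Let $K_\nu\in(0,\infty]$ be the best constant in
\[
\|f\|_{Y_\nu}\le K_\nu\|f\|_{X_\nu},\qquad\operatorname{supp}\widehat f\subset2^{\nu\delta}[-1,1]^n.
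\]
The following reduction adapts Proposition 3.1 and Corollary 3.3 of \cite{GFWZ}.

\begin{proposition}[\textbf{Reduction}]\label{red}
We have $X\subset Y$ if and only if $\{2^{-\nu s}K_\nu\}\in\ell^r$.
\end{proposition}

\begin{proof}
Let $\Pi_h=\psi(2^{-\nu\delta}D-h)$, $h\in\Z^n$. Each box of $X_\nu$ meets boundedly many of the supports of these symbols, and the symbols are adapted to it. Lemma \ref{band} and $\sum_h\Pi_h=I$ therefore give
\begin{equation}\label{cells}
\|f\|_{X_\nu}\sim\big\|\,\|\Pi_hf\|_{X_\nu}\big\|_{\ell^{q_1}_h},\qquad
\|f\|_{Y_\nu}\sim\big\|\,\|\Pi_hf\|_{Y_\nu}\big\|_{\ell^{q_2}_h}.
\end{equation}
Only $O(2^{\nu d})$ of the operators $\Pi_h\Delta_\nu$ are nonzero. By modulation invariance and H\"older's inequality,
\begin{equation}\label{level}
\|\Delta_\nu f\|_{Y_\nu}\lesssim2^{\nu d/r}K_\nu\|\Delta_\nu f\|_{X_\nu}.
\end{equation}
H\"older's inequality in $\nu$ proves sufficiency.

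Conversely, let $K_\nu'<K_\nu$. Choose $f_\nu$ with spectrum in $2^{\nu\delta}[-1,1]^n$, $\|f_\nu\|_{X_\nu}=1$ and $\|f_\nu\|_{Y_\nu}\ge K_\nu'$. There are $\sim2^{\nu d}$ points $h\in\Z^n$ with $1\le2^{-\nu(1-\delta_i)}h_i\le2$ for all $i$. Let $f_\nu^\sharp$ be the sum of the modulations of $f_\nu$ by $10\cdot2^{\nu\delta}h$. Here we use all these points if $q_1>q_2$, and just one otherwise. The spectrum of $f^\sharp_\nu$ lies in $\{|\xi|\sim2^\nu\}$, and no box of $X_\nu$ or $Y_\nu$ meets two of the summands' spectra. Thus
\[
\|f_\nu^\sharp\|_Y\gtrsim2^{-\nu s}K_\nu'\|f^\sharp_\nu\|_X.
\]
Restrict $\nu$ to a residue class modulo a large constant. The $X$ and $Y$ quasi-norms of a finite sum $\sum\lambda_\nu f_\nu^\sharp$ are then the $\ell^{q_1}$ and $\ell^{q_2}$ sums of those of its terms. The converse of H\"older's inequality, applied in each residue class, finishes the proof.
\end{proof}

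By \eqref{cells}, replacing $[-1,1]^n$ by a larger fixed cube changes $K_\nu$ only by a constant factor. We now rescale. Let
\[
J_+=\{j:\beta_j\ge\alpha_j\},\qquad J_-=\{j:\beta_j<\alpha_j\},\qquad N_j=2^{\nu|\alpha_j-\beta_j|},
\]
and split $k\in\Z^n$ accordingly as $(k_+,k_-)$. Replacing $f$ by $f(2^{-\nu\gamma}\cdot)$ turns $X_\nu,Y_\nu$ into spaces $\wt X,\wt Y$ with the uniformly moderate weights $\wt w_i=w_i(2^{-\nu\gamma}\cdot)$. We put $\wt\omega=\wt w_2/\wt w_1$. The boxes of $\wt X$ have sides $\sim1$ in the directions $J_+$ and $\sim N_j$ in the directions $J_-$. For $\wt Y$ the roles are reversed. If $\wt K_\nu$ is the norm of the identity $\wt X\to\wt Y$ on functions with spectrum in $\{|\xi_j|\le CN_j\text{ for all }j\}$, then
\begin{equation}\label{scale}
K_\nu\sim2^{\nu\gamma\cdot(P-U)}\wt K_\nu .
\end{equation}

\section{Asymptotic estimates for local operators}

\subsection{Lower bound estimates}
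Let $1\le G_j\le N_j$ be integers. An \emph{array} is a finitely supported function $C(m,k)$ on $\Z^n\times\prod_j\Z_{G_j}$. Its partial Fourier transforms are
\[
C^\pm=\sum_{k_\pm}C(m,k)\,e\Big(\sum_{j\in J_\pm}k_jz_j/G_j\Big),\qquad z_j\in\Z_{G_j}.
\]
Let $[\,\cdot\,]_{\vec p}$ be the mixed quasi-norm whose $i$-th variable is $(m_i,z_i)$, or $m_i$ alone if $z_i$ is absent. We use counting measure in $m_i$ and uniform probability measure in $z_i$. Set
\[
\|C\|_{\rm in}=\big\|[C^-]_{\vec p}\big\|_{\ell^{q_1}_{k_+}},\qquad
\|C\|_{\rm out}=\big\|[C^+]_{\vec u}\big\|_{\ell^{q_2}_{k_-}}.
\]

\begin{lemma}[\textbf{Testing on arrays}]\label{test}
There is an integer $L\ge1$, independent of $\nu$, such that every array satisfies $\|\wt\omega(Lm)C\|_{\rm out}\lesssim\wt K_\nu\|C\|_{\rm in}$.
\end{lemma}

\begin{proof}
It suffices to prove $\|\wt w_2(Lm)C\|_{\rm out}\lesssim\wt K_\nu\|\wt w_1(Lm)C\|_{\rm in}$. Choose $\phi\in\mathscr S$ with spectrum in $[-\frac14,\frac14]^n$ and $|\phi|\ge1$ on $[0,1]^n$. Choose $\eta\in C_c^\infty(\R)$ equal to $1$ on $[0,1]$. Extend $C$ periodically in $k$, and put
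\[
f(x)=\sum_{m,k\in\Z^n}C(m,k)\prod_{j\in J_+}1_{[0,G_j)}(k_j)\prod_{j\in J_-}\eta(k_j/G_j)\ e(k\cdot x)\,\phi(x-Lm).
\]

Let $f_{k_+}$ be the part of $f$ with a given $k_+$. By Poisson summation, its sum over $k_-$ has modulus
\[
|\phi(x-Lm)|\,\Big|\sum_{z_-\in\Z^{J_-}}C^-(m,k_+,z_-)\prod_{j\in J_-}\check\eta(G_jx_j-z_j)\Big|.
\]
The rapid decay of $\check\eta$ and Lemma \ref{per} give $\|f_{k_+}\|_{\vec p,\wt w_1}\lesssim[\wt w_1(Lm)C^-]_{\vec p}$. By \eqref{overlap}, $\|f\|_{\wt X}\lesssim\|\wt w_1(Lm)C\|_{\rm in}$.

Next let $f^{k_-}$ be the part of $f$ with a given $k_-\in\prod_{J_-}[0,G_j)$. Since $\widehat\phi$ has small support, $f^{k_-}$ is cut out of $f$ by a symbol adapted to a box of the shape used in $\wt Y$. By \eqref{overlap},
\[
\big\|\,\|f^{k_-}\|_{\vec u,\wt w_2}\big\|_{\ell^{q_2}}\lesssim\|f\|_{\wt Y}.
\]
Let $\zeta_j=z_j/G_j\in[0,1)$ for $j\in J_+$ and $\zeta_j=0$ otherwise. The sampling inequality of Lemma \ref{band} bounds $[\wt w_2(Lm)f^{k_-}(Lm+\zeta)]_{\vec u}$ by a constant times $\|f^{k_-}\|_{\vec u,\wt w_2}$. Moreover,
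\[
f^{k_-}(Lm+\zeta)=\sum_{l\in\Z^n}\phi(Ll+\zeta)\,C^+(m-l,z_+,k_-).
\]
Put $I=[\wt w_2(Lm)C^+]_{\vec u}$. The term $l=0$ has weighted quasi-norm at least $I$. The $l$-th term has weighted quasi-norm $\lesssim\langle Ll\rangle^A\sup_{[0,1]^n}|\phi(Ll+\cdot)|\,I$. For large $L$, the $\ve$-th powers of these bounds over $l\ne0$ add up to at most $I^\ve/2$. Hence $\|\wt w_2(Lm)C\|_{\rm out}\lesssim\|f\|_{\wt Y}$.
\end{proof}

Let $N$ be odd. In each \emph{elementary array} below, the listed variables range over $\Z_N$, and all other variables take a single value. When $m_i$ is listed, we identify $\Z_N$ with a set of $N$ integers. The table gives the exponent $g$ for which $\|C\|_{\rm out}/\|C\|_{\rm in}=N^g$.
\begin{equation}\label{table}
\begin{array}{c|c|c|c}
\text{variables}&C&j\in J_+&j\in J_-\\ \hline
k_j&e(k_j^2/N)&\frac12-\frac1{q_1}&\frac1{q_2}-\frac12\\[2pt]
k_j&1&1-U_j-\frac1{q_1}&\frac1{q_2}-1+P_j\\[2pt]
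m_i,k_j&1_{\{m_i=k_j\}}&U_i-\frac1{q_1}&\frac1{q_2}-P_i\\[2pt]
m_i,k_j\ (i<j)&e(-m_ik_j/N)&1-P_i-\frac1{q_1}&\frac1{q_2}-1+U_i\\[2pt]
m_i&1&\multicolumn{2}{c}{U_i-P_i}
\end{array}
\end{equation}
Indeed, in the first four rows the transform in $k_j$ has modulus $N^{1/2}$, $N1_{\{z_j=0\}}$, $1$ and $N1_{\{z_j=m_i\}}$, respectively. In the fourth row its mixed quasi-norm is $N$, because $m_i$ is summed before $z_j$.

Arrays whose group orders are coprime can be tensored. For coprime $N',N''$, the bijections $k\mapsto(k\bmod N',k\bmod N'')$ and $(z',z'')\mapsto z'N''+z''N'$ identify the Fourier transform on $\Z_{N'N''}$ with the tensor product of those on $\Z_{N'}$ and $\Z_{N''}$. Pairs $(m_i',m_i'')$ may be enumerated by distinct integers in any way. Both $\|\cdot\|_{\rm in}$ and $\|\cdot\|_{\rm out}$ are multiplicative under this operation.

\begin{lemma}\label{lower}
If $\omega\sim\langle x\rangle^{-t}$ and $t\ge t_0$, then $K_\nu\gtrsim2^{\nu R(t)}$.
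\end{lemma}

\begin{proof}
Let $\iota$ run over the entries of \eqref{table}, for all allowed $i,j$, and let $g_\iota$ be the corresponding exponent. Consider the problem of maximizing $\sum_\iota\lambda_\iota g_\iota-t\tau$ over $\lambda_\iota\ge0$ and $\tau\ge0$, subject to
\[
\sum_{\iota\text{ uses }k_j}\lambda_\iota\le|\alpha_j-\beta_j|,\qquad
\sum_{\iota\text{ uses }m_i}\lambda_\iota\le\gamma_i+\tau\qquad(1\le i,j\le n).
\]
The dual problem minimizes $\sum_j|\alpha_j-\beta_j|y_j+\gamma\cdot\theta$ over $y_j,\theta_i\ge0$ with $|\theta|\le t$. It has the constraint $y_j+\theta_i\ge g_\iota$ for each $\iota$ using $k_j$ and $m_i$, where the term of an unused variable is omitted. The last row of \eqref{table} says that $\theta$ is admissible. The other rows say that $y_j\ge a_j(\theta)-1/q_1$ for $j\in J_+$, and $y_j\ge1/q_2-b_j(\theta)$ for $j\in J_-$. By duality, the maximum is attained and equals $R(t)-\gamma\cdot(P-U)$.

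Fix a maximizer and assign distinct odd primes to the indices $\iota$. Let $N_\iota\sim2^{\nu\lambda_\iota}$ be the largest power of the assigned prime not exceeding $2^{\nu\lambda_\iota}$. Tensor the elementary arrays of these sizes. The constraints ensure that $G_j\le N_j$ and that $m_i$ takes at most $2^{\nu(\gamma_i+\tau)}$ values. Choose these values comparable to $2^{\nu(\gamma_i+\tau)}$. Then $\wt\omega(Lm)\sim2^{-\nu t\tau}$ on the support of the array. Lemma \ref{test} and \eqref{scale} give the result.
\end{proof}

\subsection{Upper bound estimates}
For $c=\{c_{m,k}\}$ put $|c|_{\vec v,q}=\big\|\,\|c_{\cdot,k}\|_{\ell^{\vec v}}\big\|_{\ell^q_k}$. The next proof iterates the familiar combination of the Minkowski and Hausdorff--Young inequalities from the theory of Fourier type \cite{Pe}.

\begin{lemma}[\textbf{Trigonometric estimates}]\label{trig}
Let $F_m(y)=\sum_kc_{m,k}e(k\cdot y)$, where $k_j$ ranges over at most $B_j$ consecutive integers. Let $\vec v\in(0,\infty]^n$, $V_i=1/v_i$ and $0<q\le\infty$. Then
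\begin{align}
[F]_{\vec v,\vec u}&\le\prod_jB_j^{(a_j-1/q)_+}\,|c|_{\vec v,q},\label{merge}\\
|c|_{\vec v,q}&\lesssim\prod_jB_j^{(1/q-b_j)_+}\,[F]_{\vec v,\vec p},\label{split}
\end{align}
where
\begin{align*}
a_j&=\max\{\tfrac12,\,1-U_j,\,\max_iV_i,\,\max_{i<j}(1-V_i)\},\\
b_j&=\min\{\tfrac12,\,1-P_j,\,\min_iV_i,\,\min_{i<j}(1-V_i)\}.
\end{align*}
\end{lemma}

\begin{proof}
Since $\T$ has measure one, we may assume $p_i\le2\le u_i$ for all $i$. This does not change $a_j$ or $b_j$. We expand successively in $y_1,\dots,y_n$. At step $j$ we have a family $H$ independent of $y_1,\dots,y_{j-1}$, and we write $H=\sum_lH^le(ly_j)$. Let $E=\ell^{(v_1,\dots,v_{j-1})}$, with $E=\mathbb C$ for $j=1$. The remaining variables $m_j,y_{j+1},m_{j+1},\dots$ are called outer.

For \eqref{merge}, put $\rho=1/a_j\le2$. If $\rho\ge1$, then $u_j\le\rho'$ and $\rho\le v_i\le\rho'$ for $i<j$. Therefore
\[
\|H\|_{L^{u_j}(E)}\le\|H\|_{L^{\rho'}(E)}\le\big\|\,\|H\|_{L^{\rho'}}\big\|_E
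\le\big\|\,\|H^l\|_{\ell^\rho}\big\|_E\le\big\|\,\|H^l\|_E\big\|_{\ell^\rho}.
\]
If $\rho<1$, the same final bound follows from $|H|\le\|H^l\|_{\ell^\rho}$ and $\rho\le v_i$. All outer exponents are at least $\rho$, so the inequalities of Minkowski and H\"older give
\[
[H]_{\vec v,\vec u}\le B_j^{(a_j-1/q)_+}\big\|[H^l]_{\vec v,\vec u}\big\|_{\ell^q_l}.
\]
Iteration proves \eqref{merge}.

For \eqref{split}, suppose first that $b_j\ge0$, and put $\rho=1/b_j\in[2,\infty]$. Then $\rho'\le p_j$ and $\rho'\le v_i\le\rho$ for $i<j$. Thus
\[
\big\|\,\|H^l\|_E\big\|_{\ell^\rho}\le\big\|\,\|H^l\|_{\ell^\rho}\big\|_E\le\big\|\,\|H\|_{L^{\rho'}}\big\|_E\le\|H\|_{L^{\rho'}(E)}\le\|H\|_{L^{p_j}(E)}.
\]
All outer exponents are at most $\rho$, whence
\begin{equation}\label{step}
\big\|[H^l]_{\vec v,\vec p}\big\|_{\ell^q_l}\lesssim B_j^{(1/q-b_j)_+}[H]_{\vec v,\vec p}.
\end{equation}
If $b_j<0$, put $\rho=1/(1-b_j)<1$. Then $\rho\le p_j$ and $\rho\le v_i$ for $i<j$. Nikol'skii's inequality gives, for each $l$,
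\[
\|H^l\|_E\lesssim B_j^{-b_j}\big\|\,\|H\|_{L^\rho}\big\|_E\le B_j^{-b_j}\|H\|_{L^{p_j}(E)}.
\]
Taking the outer quasi-norms and summing in $l$ yields \eqref{step} again. Iteration proves \eqref{split}.
\end{proof}

Fix $g\in\mathscr S$ with $\widehat g$ real, supported in $[-1,1]^n$, and $\sum_k\widehat g(\cdot-k)^2=1$. Put $g_{m,k}(x)=g(x-m/2)e(k\cdot x)$. For $E\subset\Z^n$ let
\[
S_Ef=2^{-n}\sum_{m\in E}\sum_{k\in\Z^n}\langle f,g_{m,k}\rangle g_{m,k}.
\]
Expanding $\widehat f\,\widehat g(\cdot-k)$ in a Fourier series on a cube of side $2$ shows that $S_{\Z^n}=I$, as in \cite{DGM}. For band-limited $f\in\mathscr S'$, only finitely many $k$ occur and the series converges pointwise.

\begin{lemma}[\textbf{Upper bound}]\label{upper}
Let $\theta$ be admissible, and let $f$ have spectrum in $\{|\xi_j|\le CN_j\text{ for all }j\}$. Then, uniformly in $E$,
\[
\|S_Ef\|_{\wt Y}\lesssim2^{\nu\Psi(\theta)}\,\|1_E(m)\wt\omega(m/2)\|_{\ell^{1/\theta}}\,\|f\|_{\wt X}.
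\]
\end{lemma}

\begin{proof}
Let $V_i=1/v_i$ be the point of $[U_i-\theta_i,P_i+\theta_i]$ closest to $1/2$. Then
\[
\tfrac12\vee V_i=\tfrac12\vee(U_i-\theta_i),\qquad \tfrac12\wedge V_i=\tfrac12\wedge(P_i+\theta_i).
\]
So the exponents in Lemma \ref{trig} are $a_j=a_j(\theta)$ and $b_j=b_j(\theta)$. Put $\theta_i'=(V_i-P_i)_+$ and $\theta''=\theta-\theta'$. We have $\theta_i''\ge0$, $V_i\le P_i+\theta_i'$ and $U_i\le V_i+\theta_i''$. Factor $1_E(m)\wt\omega(m/2)=h'(m)h''(m)$ by Lemma \ref{fact}, and denote the quasi-norms of the factors by $\|h'\|$, $\|h''\|$. H\"older's inequality gives
\begin{equation}\label{hh}
[h'F]_{\vec v,\vec p}\le\|h'\|\,[F]_{\vec p,\vec p},\qquad
[h''F]_{\vec u,\vec u}\le\|h''\|\,[F]_{\vec v,\vec u}.
\end{equation}
Set $\bar q_1=q_1\wedge2$, $\bar q_2=q_2\vee2$, and
\[
\Lambda_k=\big\|h'(m)\wt w_1(m/2)\langle f,g_{m,k}\rangle\big\|_{\ell^{\vec v}_m}.
\]
This vanishes unless $|k_j|\lesssim N_j$ for all $j$.

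\textbf{Step 1.} Split $f$ into its pieces for $\wt X$. The coefficients of each piece involve $O(1)$ values of $k_+$, and each $k_+$ is reached by $O(1)$ pieces. These coefficients are the Fourier coefficients of the periodizations in Lemma \ref{per} with $L=1/2$. That lemma, \eqref{hh} and \eqref{split} yield
\[
\big\|\,\|\Lambda_k\|_{\ell^{\bar q_2}_{k_-}}\big\|_{\ell^{q_1}_{k_+}}\lesssim\|h'\|\prod_{J_-}N_j^{(1/\bar q_2-b_j)_+}\|f\|_{\wt X}.
\]

\textbf{Step 2.} Since $\bar q_1\le\bar q_2$, we can apply H\"older in $k_-$, then Minkowski, then H\"older in $k_+$:
\[
\big\|\,\|\Lambda_k\|_{\ell^{\bar q_1}_{k_+}}\big\|_{\ell^{q_2}_{k_-}}\lesssim
\prod_{J_+}N_j^{1/\bar q_1-1/q_1}\prod_{J_-}N_j^{1/q_2-1/\bar q_2}\ \big\|\,\|\Lambda_k\|_{\ell^{\bar q_2}_{k_-}}\big\|_{\ell^{q_1}_{k_+}}.
\]

\textbf{Step 3.} Each piece of $S_Ef$ for $\wt Y$ involves $O(1)$ values of $k_-$, and each $k_-$ contributes to $O(1)$ pieces. Lemmas \ref{band} and \ref{per}, \eqref{hh} and \eqref{merge} give
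\[
\|S_Ef\|_{\wt Y}\lesssim\|h''\|\prod_{J_+}N_j^{(a_j-1/\bar q_1)_+}\big\|\,\|\Lambda_k\|_{\ell^{\bar q_1}_{k_+}}\big\|_{\ell^{q_2}_{k_-}}.
\]
Because $b_j\le\frac12\le a_j$, the exponents of $N_j$ in the three steps add up to $(a_j-1/q_1)_+$ on $J_+$, and to $(1/q_2-b_j)_+$ on $J_-$. The total factor is $2^{\nu\Psi(\theta)}$.
\end{proof}

\subsection{The size of the local operators}

\begin{proposition}[\textbf{Power weights}]\label{power}
Let $\omega\sim\langle x\rangle^{-t}$. Then $K_0=\infty$ unless $t>t_0$ or $t=t_0=0$. In these two cases $K_\nu\sim2^{\nu R(t)}$ if $t$ is not a corner. At a corner, $2^{\nu R(t)}\lesssim K_\nu\lesssim_\eta2^{\nu(R(t)+\eta)}$ for every $\eta>0$.
\end{proposition}

\begin{proof}
Lemma \ref{test} with all $G_j=1$, together with \eqref{holder}, gives $K_0\gtrsim\|\langle m\rangle^{-t}\|_{\ell^{1/\theta^0}}$. Summation in one variable at a time shows that this is finite exactly in the two stated cases. The lower bounds are Lemma \ref{lower}. For $t=t_0=0$, the upper bound is Lemma \ref{upper} with $\theta=0$ and $E=\Z^n$.

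Let $t>t_0$, and put $E_l=\{m:2^l\le\langle2^{-\nu\gamma}m/2\rangle<2^{l+1}\}$ for $l\ge0$. On this set $|m_i|\lesssim2^{l+\nu\gamma_i}$, so
\[
\|1_{E_l}\wt\omega(m/2)\|_{\ell^{1/\theta}}\lesssim2^{\nu\gamma\cdot\theta+l(|\theta|-t)}.
\]
Fix $0<\eta<t-t_0$ and apply Lemma \ref{upper} with minimizers for $R(t\pm\eta)$. By \eqref{scale}, $\ve$-subadditivity and Fatou's lemma,
\[
K_\nu^\ve\lesssim\sum_{l\ge0}\min\big\{2^{\nu R(t-\eta)-l\eta},\ 2^{\nu R(t+\eta)+l\eta}\big\}^\ve.
\]
Thus $K_\nu\lesssim_\eta2^{\nu R(t-\eta)}$. As $R$ is continuous, this proves the claim at corners. If $t$ is not a corner, then for small $\eta$ the function $R$ is affine on $[t-\eta,t+\eta]$, with slope $-\tau$ say. The minimum above then equals $2^{\nu R(t)-\eta|l-\nu\tau|}$. Summing the two geometric series, as in Bourgain's argument \cite{Bo}, gives $K_\nu\lesssim2^{\nu R(t)}$.
\end{proof}

\begin{proposition}[\textbf{General weights}]\label{scalar}
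If $\vec p$ and $\vec u$ are constant vectors, then $K_\nu\sim W_\nu$.
\end{proposition}

\begin{proof}
If $\omega$ is unbounded, both sides are infinite, by moderateness and by Lemma \ref{test} with one-point arrays. Assume that $\omega$ is bounded, and write $P=1/p$, $U=1/u$. For $\vt\ge\vt_0$,
\[
a_j(\vt)=\max\{\tfrac12,1-U,U-\vt\},\qquad b_j(\vt)=\min\{\tfrac12,1-P,P+\vt\}.
\]
It follows that $\Psi(\vt_1)=\Psi(\vt_0)-\kappa(\vt_1-\vt_0)$.

Let $\omega_1\ge\omega_2\ge\cdots$ be the decreasing rearrangement of $\wt\omega$ on a fixed lattice, either $\frac12\Z^n$ or $L\Z^n$. For an integer $N\sim2^{\nu\kappa}$ put
\[
H=N^{\vt_0-\vt_1}\|\{\omega_l\}_{l\le N}\|_{\ell^{1/\vt_1}}+\|\{\omega_l\}_{l>N}\|_{\ell^{1/\vt_0}}.
\]
This is an expression of Holmstedt's type \cite{Ho}. By monotonicity, it changes only by a constant factor when $N$ does, and the same holds for $W_\nu$ and $T_\nu$. Also, $\omega$ is comparable to a step function on cells of volume $\sim2^{-\nu|\gamma|}$. Hence $W_\nu\sim2^{\nu\Phi(\vt_0)-\nu|\gamma|\vt_0}H$ for either lattice. By \eqref{scale}, we must show that $\wt K_\nu\sim2^{\nu\Psi(\vt_0)}H$.

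\textbf{Lower bound.} The order of the points $m$ is now irrelevant. So Lemma \ref{test} gives $\|\omega_lC\|_{\rm out}\lesssim\wt K_\nu\|C\|_{\rm in}$ for arrays $C(l,k)$ indexed by $l\ge1$. Call $J_+$ active in Case I and $J_-$ active in Case II. No direction is active in Case III.

In an inactive direction, the best of the first two rows of \eqref{table} and the choice $G_j=1$ supplies the full factor of $2^{\nu\Psi(\vt_0)}$ belonging to that direction. In Case III, tensoring these with an array in $l$ alone and using \eqref{holder} finishes the lower bound.

In Cases I and II, choose the active orders $G_j\sim N_j$ to be powers of distinct odd primes. Their product group is $\Z_N$ with $N\sim2^{\nu\kappa}$. Rudin \cite{Ru} gives signs $\epsilon_k$ with $|\sum_{k=1}^M\epsilon_ke(ky)|\le5M^{1/2}$ for all $M$ and $y$. Given intervals $I_l\subset\Z_N$, let $C(l,\cdot)$ be $\lambda_l$ times an initial segment of these signs, placed on $I_l$. By the uniform bound, Parseval's identity and H\"older's inequality, every Lebesgue quasi-norm of its transform is $\sim|\lambda_l||I_l|^{1/2}$. The active directions therefore supply the factor
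\[
\frac{\|\omega_l\lambda_l|I_l|^{1/2}\|_{\ell^u}}{\big\|\,\|\lambda_l1_{I_l}(k)\|_{\ell^p_l}\big\|_{\ell^{q_1}_k}}\quad\text{(Case I)},\qquad
\frac{\big\|\,\|\omega_l\lambda_l1_{I_l}(k)\|_{\ell^u_l}\big\|_{\ell^{q_2}_k}}{\|\lambda_l|I_l|^{1/2}\|_{\ell^p}}\quad\text{(Case II)}.
\]
We must make this factor $\gtrsim N^{a-\vt_0}H$, where $a=U-1/q_1$ in Case I and $a=1/q_2-P$ in Case II.

For the second term of $H$, take $I_l=\{l\bmod N\}$ and $\lambda_l=\mu_{\lceil l/N\rceil}$. In both cases the factor is at least $N^a\|\omega_{hN}\mu_h\|_{\ell^u}/\|\mu\|_{\ell^p}$. Its supremum over $\mu$ is
\[
N^a\|\{\omega_{hN}\}_{h\ge1}\|_{\ell^{1/\vt_0}}\ge N^{a-\vt_0}\|\{\omega_l\}_{l>N}\|_{\ell^{1/\vt_0}}.
\]

For the first term we need the value $N^{a-\vt_1}\|\{\omega_l\}_{l\le N}\|_{\ell^{1/\vt_1}}$. Suppose that $q_1\le2$ in Case I, or $q_2\ge2$ in Case II, or $N=1$. Then we take $I_l=\{l\}$ for $l\le N$ and optimize $\lambda$. Otherwise, let $\mu_l\ge0$, $l\le N/2$, satisfy $\|\mu\|_{\ell^2}=1$, and use disjoint intervals as follows.
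\begin{itemize}
\item In Case I take $|I_l|=\lceil N\mu_l^2/2\rceil$ and $\lambda_l=1$. The total length is at most $N$, and the factor is $\gtrsim N^{1/2-1/q_1}\|\omega_l\mu_l\|_{\ell^u}$.
\item In Case II take $|I_l|=\lfloor N\mu_l^2\rfloor$ and $\lambda_l=1/\omega_l$. The total length lies in $[N/2,N]$, and the factor is $\gtrsim N^{1/q_2-1/2}/\|\mu_l/\omega_l\|_{\ell^p}$.
\end{itemize}
Optimizing $\mu$ gives the required value with $l\le N/2$ in place of $l\le N$. By monotonicity this suffices.

\textbf{Upper bound.} The set $E=\{m:\wt\omega(m/2)>\omega_N\}$ has fewer than $N$ points. Apply Lemma \ref{upper} to $E$ with $\theta=\vt_1$, and to its complement with $\theta=\vt_0$. The first contribution is $\lesssim2^{\nu\Psi(\vt_0)}H$. So is the second, because on the complement the $\ell^{1/\vt_0}$ quasi-norm of the weight is $\lesssim N^{\vt_0}\omega_N+\|\{\omega_l\}_{l>N}\|_{\ell^{1/\vt_0}}\lesssim H$.
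\end{proof}

\section{The embedding relations}

\begin{lemma}[\textbf{Compactness}]\label{compact}
Suppose $X\subset Y$. If the embedding is compact, then $2^{-\nu s}K_\nu\to0$ and $\omega\to0$ at infinity. Conversely, it is compact if $2^{-\nu s}K_\nu\to0$ and $\|1_{\{|m|>\rho\}}\omega(m/2)\|_{\ell^{1/\theta^0}}\to0$ as $\rho\to\infty$.
\end{lemma}

\begin{proof}
Let $f_j$ be bounded in $X$, and suppose that each fixed frequency piece of $f_j$ tends to $0$ pointwise. Any limit in $Y$ of a subsequence is then $0$. So compactness forces $\|f_j\|_Y\to0$. Apply this to $f_\nu^\sharp/\|f_\nu^\sharp\|_X$ from Proposition \ref{red}, with $K_\nu'=K_\nu/2$. Apply it also to $\phi(\cdot-x_j)/w_1(x_j)$ with $|x_j|\to\infty$, whose quasi-norm in $Y$ is $\sim\omega(x_j)$. This proves necessity.

For the converse, let $A_\mu=\sum_{\nu\le\mu}\Delta_\nu$. By \eqref{level} and Lemma \ref{band},
\[
\|I-A_\mu\|_{X\to Y}\lesssim\|\{2^{-\nu s}K_\nu\}_{\nu\ge\mu}\|_{\ell^r}\to0.
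\]
Fix $\mu$. On functions with spectrum in a fixed ball, the quasi-norms of $X,Y$ are equivalent to those of $X_0,Y_0$. Lemma \ref{upper}, with $\nu=0$, $\theta=\theta^0$ and $E=\{|m|>\rho\}$, shows that $\|S_EA_\mu\|_{X\to Y}\to0$ as $\rho\to\infty$. The operator $A_\mu-S_EA_\mu$ has finite rank. Hence the embedding is a norm limit of operators of finite rank.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
The sequence $\{2^{\nu(R(t)-s)}\}$ belongs to $\ell^r$ exactly when \eqref{cond} holds. Parts (1) and (2) therefore follow from Propositions \ref{red} and \ref{power}.

If the embedding is compact, Lemma \ref{compact} gives $t>0$, hence $t>t_0$. Together with the lower bound for $K_\nu$, it also gives $s>R(t)$. Conversely, these two inequalities imply that $2^{-\nu s}K_\nu$ decays exponentially, and that $\langle m\rangle^{\eta}\omega(m/2)\in\ell^{1/\theta^0}$ for some $\eta>0$. So Lemma \ref{compact} applies. \qed

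\medskip
\noindent\textbf{Proof of Theorem \ref{general}.}
Combine Propositions \ref{red} and \ref{scalar} with Lemma \ref{compact}. The tail condition in that lemma follows from $W_0<\infty$ if $\vt_0>0$, and from $\omega\to0$ if $\vt_0=0$. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{cor}.}
Here $\omega^*(\tau)\sim(1+\tau)^{-t/n}$. If $\kappa\le|\gamma|$, then $W_\nu\sim2^{\nu\Phi(\vt_0)}$. If $\kappa>|\gamma|$, then
\[
W_\nu\sim2^{\nu\Phi(\vt_0)}T_\nu^{\vt_0-(t/n)\wedge\vt_1},
\]
with an additional factor $(1+\nu)^{\vt_1}$ when $t=n\vt_1$. Comparison with Proposition \ref{power} identifies $R(t)$, and Theorem \ref{general} gives the rest. \qed

\medskip
We end by showing that with mixed norms a corner need not cause a logarithmic loss.

\begin{proposition}\label{example}
Let $n=2$, $\alpha=(0,0)$, $\beta=(1,1)$, $\vec p=\vec u=(\infty,2)$ and $q_1=q_2=q\in(1,2)$. Then $R(t)=1/q'+(1/q'-t)_+$. At the corner $t=1/q'$, the embedding holds with $s=R(t)$.
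\end{proposition}

\begin{proof}
The formula for $R$ follows from $a_1(\theta)=1$ and $a_2(\theta)=\frac12\vee(1-\theta_1)$. Let $t=1/q'$, let $f$ have spectrum in $[-2^\nu,2^\nu]^2$, and put $c_{m,k}=w_1(m/2)\langle f,g_{m,k}\rangle$. As in Step 1 of Lemma \ref{upper}, $|c|_{\vec p,q}\lesssim\|f\|_{X_\nu}$.

Let $E_l$ be the shells of Proposition \ref{power}, and set
\[
F^l(c)=\Big\{1_{E_l}(m)\,\omega(m/2)\sum_kc_{m,k}e(k\cdot y)\Big\}_m.
\]
For $\rho\in(1,2)$, use \eqref{merge} with $\vec v=(\rho',2)$ and with $\rho$ in place of $q$. Together with H\"older's inequality in $m_1$, it gives
\[
[F^l(c)]_{\vec u,\vec u}\lesssim2^{\nu/q'}2^{(\nu+l)(1/q-1/\rho)}|c|_{\vec p,\rho}.
\]
Order the indices $k$ so that $\|c_{\cdot,k}\|_{\ell^{\vec p}}$ decreases. Let $c^h$ be the part of $c$ with ranks in $[2^h,2^{h+1})$, and put $\lambda_h=2^{h/q}|c^h|_{\vec p,\infty}$. Then $\|\lambda\|_{\ell^q}\lesssim|c|_{\vec p,q}$ and $|c^h|_{\vec p,\rho}\le2^{h(1/\rho-1/q)}\lambda_h$. Taking $1/\rho=1/q\pm\eta$ with a small $\eta>0$, we obtain
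\[
[F^l(c^h)]_{\vec u,\vec u}\lesssim2^{\nu/q'}2^{-\eta|\nu+l-h|}\lambda_h.
\]
The families $F^l(c)$ have disjoint supports in $m$, and both entries of $\vec u$ exceed $q$. Lemma \ref{per} and the inequalities of Minkowski and Young now give
\[
\|f\|_{Y_\nu}\lesssim\big\|[F^l(c)]_{\vec u,\vec u}\big\|_{\ell^q_l}\lesssim2^{\nu/q'}\|\lambda\|_{\ell^q}\lesssim2^{\nu/q'}\|f\|_{X_\nu}.
\]
Thus $K_\nu\lesssim2^{\nu R(t)}$, and Proposition \ref{red} applies.
\end{proof}

By Corollary \ref{cor} and Proposition \ref{example}, the critical embedding fails at some corners and holds at others. We do not have a criterion that separates the two cases for general $\vec p$ and $\vec u$.

\end{document}
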